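# Weak solutions of the three-dimensional Navier–Stokes–Biot moving-interface problem without regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscous incompressible fluid is coupled to a poroviscoelastic Biot layer across a moving permeable plate. Brandt, Čanić and Muha constructed weak solutions of a version of this system in which the Biot displacement is mollified at a fixed scale $\delta>0$. We construct weak solutions of the original system, $\delta=0$, in the same geometry, for large data, with initial fluid velocity and pore pressure only in $L^2$. The deformation and the interface are $C^1$ in space. We also solve the mollified problems on a time interval independent of $\delta$, and show that these solutions converge along subsequences to solutions of the original problem.

## 1. Introduction

**Previous results.** The weak formulation of the problem [1, Definition 3.1] involves $\det F$ and $F^{-1}$, where $F=I+\nabla\eta$ and $\eta$ is the Biot displacement. The energy controls $\eta$ only in $H^1$. Brandt, Čanić and Muha therefore replace $\eta$ by a mollification $\eta^\delta$ in four terms. Their main theorem [1, Theorem 4.8] gives, for each fixed $\delta>0$, a weak solution of the modified problem on an interval whose length depends on $\delta$. The interface is only shown to be Hölder continuous.

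The two-dimensional analogue is due to Kuan, Čanić and Muha [2]. In the viscoelastic case they also prove convergence as $\delta\to0$, assuming that a smooth solution of the original problem exists. Their paper [3] removes the plate, in two dimensions and for fixed $\delta>0$. Without mollification, existence is known for fixed interfaces, for weak solutions [4] and strong solutions [5]. It is also known for a different model with a second-gradient solid [6]. To my knowledge, there is no existence theorem for the original problem of [1] or [2].

**What is new.** Theorem 1 removes the regularization in three dimensions. It also gives a $\delta$-independent existence time, convergence as $\delta\to0$ without assuming that a solution exists, and a continuation criterion.

The theorem has two restrictions that [1] does not have. The layer must be viscoelastic, and the initial displacement must be slightly better than $C^1$. We do not treat the purely elastic case, and we do not claim uniqueness.

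**Method.** Because the plate is permeable, the interface conditions express the fluid traction through traces of the velocity and the pore pressure. Its worst part is $\frac12|u|^2$. For a Leray–Hopf velocity this lies in $L^1_tB^0_{2,1}(\Gamma)$, exactly what is needed to keep the plate in $B^2_{2,1}\subset C^1$. We show that this endpoint regularity survives the coupling to the layer. We transfer it to $\eta$ by integrating the viscoelastic equation in time, a device going back to Andrews [7]. The estimate is critical, so a short time interval alone does not make it small. Smallness comes from the energy inequality.

## 2. Setting and main theorem

Let $\Gamma=(0,L)^2$, $\Omega=\Gamma\times(0,R)$ and $Q=\Gamma\times(-R,R)$. We identify $\Gamma$ with the bottom face of the Biot reference domain $\Omega$. For a plate displacement $\omega$, the fluid occupies
$$\Omega_\omega=\{(x,z):x\in\Gamma,\ -R<z<\omega(x)\}.$$
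Assume $\rho_b,\rho_p,c_0,\kappa,\nu,\alpha,\mu_e,\mu_v>0$ and $\lambda_e,\lambda_v,\beta\ge0$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms, and $D$ for the symmetric gradient. For $i\in\{e,v\}$ put
$$\sigma_i(\eta)=2\mu_iD\eta+\lambda_i(\operatorname{div}\eta)I,\qquad a_i(\eta,\psi)=(\sigma_i(\eta),\nabla\psi).$$
Define
$$\begin{aligned}
V_p&=\{q\in H^1(\Omega):q=0\text{ on }\partial\Omega\setminus\Gamma\},\\
V_d&=\{\psi\in V_p^3:\psi_1=\psi_2=0\text{ on }\Gamma\},\qquad
\mathcal V=\{\psi\in V_d:\psi_3|_\Gamma\in H_0^2(\Gamma)\},\\
W&=\{v\in H^1(Q)^3:\operatorname{div}v=0,\ v=0\text{ on }\partial Q\setminus\{z=R\}\}.
\end{aligned}$$
Let $H(\omega)$ be the closure of $W|_{\Omega_\omega}$ in $L^2(\Omega_\omega)^3$. Throughout,
$$\omega=\eta_3|_\Gamma,\qquad \varphi=\psi_3|_\Gamma,\qquad \xi=\partial_t\eta,\qquad \zeta=\partial_t\omega .$$

The regularization of [1] is as follows. Extend $\eta$ to $z<0$ by $2\omega(x)e_3-\eta(x,-z)$, and oddly across the other faces. Convolve with a smooth radial mollifier $\varsigma_\delta$ supported in $B_\delta$, and call the result $\eta^\delta$. Then $\eta^\delta\in V_d$. We always take $\delta\le\frac12\min(L,R)$, and we set $\eta^0=\eta$.

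For $\eta\in V_d\cap C^1(\overline\Omega)$ let
$$K(\eta)=\|\nabla\eta\|_\infty+\frac1{\min\det(I+\nabla\eta)}+\frac1{R-\|\omega\|_\infty},$$
with $K=\infty$ if a denominator is not positive.

### Weak formulation

It is useful to let the coefficients depend on a *background* $(\bar\eta,\bar u,\bar U)$. Put $\bar\omega=\bar\eta_3|_\Gamma$, $\bar F=I+\nabla\bar\eta^\delta$ and $\bar n=(-\nabla\bar\omega,1)$. Fluid traces are written $U(x)=u(x,\bar\omega(x))$ and $V(x)=v(x,\bar\omega(x))$. Let
$$\mathsf C(F)=(\det F)F^{-1}F^{-\top},\qquad
\mathsf M(y)=\beta\sqrt{1+|y|^2}\sum_{i=1}^2\frac{(e_i+y_ie_3)\otimes(e_i+y_ie_3)}{1+y_i^2}.$$
For $X=(u,\xi,\zeta,p)$ and $\Theta=(v,\psi,\varphi,q)$ define
$$\begin{aligned}
\langle X,\Theta\rangle_{\bar\omega}&=\int_{\Omega_{\bar\omega}}u\cdot v+\rho_b(\xi,\psi)+\rho_p(\zeta,\varphi)+c_0(p,q),\\
\mathfrak d(X,\Theta)&=2\nu\int_{\Omega_{\bar\omega}}Du:Dv+a_v(\xi,\psi)+\kappa(\mathsf C(\bar F)\nabla p,\nabla q)
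+\int_\Gamma\mathsf M(\nabla\bar\omega)(U-\zeta e_3)\cdot(V-\varphi e_3),\\
\mathfrak s(X,\Theta)&=\tfrac12\int_{\Omega_{\bar\omega}}(\bar u\cdot\nabla)u\cdot v+\alpha\int_\Omega q\operatorname{cof}\bar F:\nabla\xi
+\int_\Gamma(U\cdot\bar n-\zeta)\big(\tfrac12\bar U\cdot V-q\big).
\end{aligned}$$
The equation is
$$\begin{aligned}\int_0^T\Big[&-\langle X,\partial_t\Theta\rangle_{\bar\omega}-\tfrac12\int_\Gamma\partial_t\bar\omega\,U\cdot V+\mathfrak d(X,\Theta)+\mathfrak s(X,\Theta)-\mathfrak s(\Theta,X)\\&+a_e(\eta,\psi)+(\Delta\omega,\Delta\varphi)\Big]dt=\langle X_0,\Theta(0)\rangle_{\omega_0}\end{aligned}\tag{1}$$
for all $(v,\psi,q)\in C_c^1([0,T);W\times\mathcal V\times V_p)$. The energy inequality is
$$\mathcal E(t)+\mathcal D(t)\le\mathcal E(0),\tag{2}$$
where
$$\mathcal E=\tfrac12\big(\langle X,X\rangle_{\bar\omega}+a_e(\eta,\eta)+\|\Delta\omega\|^2\big),\qquad \mathcal D(t)=\int_0^t\mathfrak d(X,X).$$

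**Definition.** A *weak solution with parameter $\delta\ge0$* is a triple
$$u\in L^2(0,T;W),\qquad \eta\in L^\infty(0,T;\mathcal V)\cap H^1(0,T;V_d),\qquad p\in L^2(0,T;V_p)$$
such that $\eta(0)=\eta_0$, $\sup_t\big(K(\eta)+K(\eta^\delta)\big)<\infty$, and (1) and (2) hold with $(\bar\eta,\bar u,\bar U)=(\eta,u,U)$. Only the restriction of $u(t)$ to $\Omega_{\omega(t)}$ matters.

For fixed $\Theta$, (1) makes $\langle X(t),\Theta\rangle$ continuous in $t$. This defines $X(t)$ for every $t$, with $u(t)\in H(\omega(t))$. Since
$$\tfrac12\langle X,X\rangle=\sup_\Theta\big(\langle X,\Theta\rangle-\tfrac12\langle\Theta,\Theta\rangle\big),\tag{3}$$
$\mathcal E$ is lower semicontinuous. So (2) holds for every $t$ once it holds almost everywhere, and solutions on consecutive intervals can be concatenated.

This is the formulation of [1]. Indeed, if $K(\eta)<\infty$, then $\mathrm{Id}+\eta$ has positive Jacobian and agrees on $\partial\Omega$ with the injective map $(x,z)\mapsto(x,z+(1-z/R)\omega)$. By [8, Theorem 5.5-2] it is a diffeomorphism onto $\{\omega<z<R\}$. The same applies to $\eta^\delta$. We have $\operatorname{div}\operatorname{cof}\bar F=0$, and $(\operatorname{cof}\bar F)_{33}=1$ on $\Gamma$. Hence
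$$\int_\Omega q\operatorname{cof}\bar F:\nabla\psi=-\int_\Omega(\operatorname{cof}\bar F\,\nabla q)\cdot\psi-\int_\Gamma q\varphi\qquad(q\in V_p,\ \psi\in V_d).\tag{4}$$
By (4) and a change of variables, (1) is the identity of [1, Definition 3.1] for $\delta=0$, and the regularized identity of [1, §4.1] for $\delta>0$. As in [1, §8.3], fluid test functions are restrictions of fields on a larger fixed domain.

### The theorem

For $6\le r<\infty$ set
$$B=B^0_{2,1}(\Gamma),\qquad Y_r=B^{3/r}_{r,1}(\Omega),\qquad Z_r=\{\eta\in\mathcal V\cap H^2(\Omega)^3:\nabla\eta\in Y_r,\ \Delta\omega\in B\},$$
with the natural norms. The spaces $Z_r$ increase with $r$ and embed in $C^1(\overline\Omega)$. We write $L^{3,1}$ for the Lorentz space.

**Theorem 1.** *Let $\eta_0\in Z_{r_0}$ for some $r_0$, with $K(\eta_0)<\infty$. Let*
$$u_0\in H(\omega_0),\qquad \xi_0\in L^{3,1}(\Omega)^3,\qquad\zeta_0\in B,\qquad p_0\in L^2(\Omega).$$

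*(a) There are $T,\delta_0>0$ and $r<\infty$ such that for every $\delta\in[0,\delta_0]$, **including $\delta=0$**, there is a weak solution on $[0,T]$. Its displacement lies in $C([0,T];Z_r)$, with a bound independent of $\delta$.*

*(b) Every sequence of these solutions with $\delta\to0$ has a subsequence converging to a weak solution with $\delta=0$. Here $\eta$ converges in $C([0,T];W^{1,b})$ for all $b<\infty$, $1_{\Omega_\omega}u$ converges in $L^2((0,T)\times Q)$, and $p$ converges weakly in $L^2(0,T;H^1)$.*

*(c) For $\delta=0$ there is a weak solution on an interval $[0,T^*)$ such that either $T^*=\infty$ or $\limsup_{t\uparrow T^*}K(\eta(t))=\infty$.*

The regularity hypotheses on the structure hold if $\eta_0\in\mathcal V\cap H^{5/2+s}$, $\xi_0\in L^{3+s}$ and $\zeta_0\in H^s$ for some $s>0$. The hypotheses on all three velocities are weaker than in the viscoelastic case of [1]. There $u_0,\xi_0\in H^1$ and $\xi_0|_\Gamma=\zeta_0e_3$. Any $u_0\in L^2$ may be used here, since (1) sees only its projection onto $H(\omega_0)$.

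## 3. Preliminaries

We use standard embedding and interpolation results [9]. They transfer to $\Gamma$ and $\Omega$ by extension. In particular, $B^{3/2}_{2,1}(\Omega)\subset Y_r\subset C(\overline\Omega)$, and $C^\gamma\subset Y_r$ for $\gamma>3/r$. The description of $Y_r$ by differences shows that its norm is lower semicontinuous under a.e. convergence, and that
$$\|fg\|_{Y_r}\lesssim\|f\|_\infty\|g\|_{Y_r}+\|f\|_{Y_r}\|g\|_\infty.\tag{5}$$

We have $B^{1/2}_{2,1}(\Omega)\subset L^{3,1}=(L^2,L^6)_{1/2,1}$. The gradient of the Newtonian potential maps $L^2$ into $B^{3/r-1/2}_{r,\infty}$ and $L^6$ into $B^{3/r+1/2}_{r,\infty}$. By interpolation,
$$f\in L^{3,1}\implies f=\operatorname{div}G\ \text{ with }\ \|G\|_{Y_r}\lesssim\|f\|_{L^{3,1}}.\tag{6}$$

Let $\phi_k$, $k\in(\pi/L)\mathbb N^2$, be the orthonormal sine basis of $L^2(\Gamma)$. For $g=\sum g_k\phi_k$ put $|g|_s^2=\sum|k|^{2s}|g_k|^2$. For $|s|<\frac12$ this is equivalent to the $H^s(\Gamma)$ norm. If $\Pi_j$ is the projection onto $2^j\le|k|<2^{j+1}$, then
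$$\|g\|_B\simeq\sum_j\|\Pi_jg\|\lesssim|g|_{-1/4}^{1/2}\,|g|_{1/4}^{1/2}.\tag{7}$$

We need the classical product estimate
$$\|fg\|_B\lesssim\|f\|_{H^{1/2}(\Gamma)}\|g\|_{H^{1/2}(\Gamma)}.\tag{8}$$
To see it, extend to $\mathbb R^2$ and take Littlewood–Paley pieces with $\|f_j\|=2^{-j/2}a_j$ and $\|g_i\|=2^{-i/2}b_i$. If $|i-j|>3$, then $f_jg_i$ has frequency about $2^{\max(i,j)}$ and $L^2$ norm $\lesssim2^{-|i-j|/2}a_jb_i$. If $|i-j|\le3$, its $l$-th piece vanishes for $l>j+C$ and has norm $\lesssim2^l\|f_jg_i\|_{L^1}\lesssim2^{l-j}a_jb_i$. Summing gives (8).

Fix an even $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, such that $\chi(Nz)=0$ for $z\ge R/2$ and $N\ge\min(1,\pi/L)$. Define
$$Eg=\sum_kg_k\phi_k(x)\chi(|k|z)e_3.$$
By orthogonality,
$$\|Eg\|_{H^m(\Omega)}\lesssim|g|_{m-1/2},\qquad m=0,1,2,3.\tag{9}$$
For $\omega\in H^2_0$, the field $E\omega$ lies in $\mathcal V$ and has trace $\omega e_3$. Real interpolation of (9) gives
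$$\|Eg\|_{L^{3,1}}\lesssim\|g\|_B,\qquad\|E\omega\|_{Z_r}+\|\nabla^2E\omega\|_{L^{3,1}}\lesssim\|\Delta\omega\|_B.\tag{10}$$

**Lemma 2.** *For $\eta\in Z_r$, uniformly in $\delta$,*
$$\|\eta^\delta\|_{C^1}\lesssim\|\eta\|_{C^1},\qquad\|\nabla\eta^\delta\|_{Y_r}\lesssim\|\eta\|_{Z_r}.$$
*Moreover $\eta^\delta\to\eta$ in $C^1(\overline\Omega)$ as $\delta\to0$.*

*Proof.* The boundary conditions make the extension of $\eta$ a $C^1$ function. This proves both $C^1$ statements.

Write $\eta=\eta^\circ+E\omega$. The extension of $\eta^\circ$ is odd across every face. Its gradient is continuous and piecewise in $B^{3/r}_{r,1}$. Since $1/r<3/r<1$, pieces with matching traces glue to a function in $B^{3/r}_{r,1}$, and convolution is bounded on that space.

For the second part, put $\tilde\chi=\chi$ on $[0,\infty)$ and $\tilde\chi=2-\chi$ on $(-\infty,0)$. This function is smooth, and
$$(E\omega)^\delta=\sum_k\omega_k\phi_k(x)\big(\varsigma_{\delta,k}*\tilde\chi(|k|\cdot)\big)(z)e_3,\qquad\varsigma_{\delta,k}(z)=\int\varsigma_\delta(y,z)\cos(k\cdot y)\,dy.$$
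The kernel $\varsigma_{\delta,k}$ is supported in $[-\delta,\delta]$ and has $L^1$ norm $\lesssim(1+\delta|k|)^{-1}$. Also
$$\|\partial_z^m[\tilde\chi(|k|z)]\|_{L^2(-\delta,\infty)}\lesssim|k|^{m-1/2}(1+\delta|k|)^{1/2}.$$
So $\omega\mapsto(E\omega)^\delta$ satisfies (9) uniformly in $\delta$. Interpolation bounds its $B^{5/2}_{2,1}$ norm by $C\|\Delta\omega\|_B$. ∎

**Lemma 3.** *Let $|\omega|<R$ and $\|\nabla\omega\|_\infty\le K_*$. Let $u\in H^1(\Omega_\omega)^3$ be divergence free and vanish on the bottom and lateral walls. Then $u$ has an extension $\tilde u\in W$, and*
$$\|\tilde u\|_{H^1(Q)}+\|u(\cdot,\omega)\|_{H^{1/2}(\Gamma)}\le C(K_*)\|Du\|_{L^2(\Omega_\omega)}.$$

*Proof.* Extend $u$ by zero below $z=-R$. For $H=H(K_*)>3R$ large, the subdomains $\{-H<z<\omega\}$ and $\{\omega<z<H\}$ of $\Gamma\times\mathbb R$ are star-shaped with respect to fixed balls $B_-\subset\{z<-R\}$ and $B_+\subset\{z>R\}$.

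Korn's inequality on a domain star-shaped with respect to $B_-$ reads $\|\nabla u\|\le C(\|Du\|+\|\nabla u\|_{L^2(B_-)})$. The constant depends only on the ratio of the diameter to the radius of the ball [10]. Here the last term vanishes, so $u$ is bounded in $H^1$. The trace bound follows by bi-Lipschitz flattening.

Extend $u$ above the graph by $u(x,2\omega(x)-z)$, and let $f$ be the divergence of this field. Fix $\theta\in C_c^\infty(B_+)$ of integral one. Bogovskiĭ's operator for $B_+$ gives an $H_0^1$ field on the upper domain with divergence $f-\theta\int f$, with a uniform bound [11, Lemma III.3.1]. Subtract this field and restrict to $Q$. ∎

The extension is given by explicit formulas, so it preserves measurability in time.

## 4. The Lamé operator in a box

Let $\mathcal L=\operatorname{div}\sigma_v$. Let $A=-\rho_b^{-1}\mathcal L$, with Dirichlet conditions on all of $\partial\Omega$. It is a positive self-adjoint operator in $L^2$.

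**Lemma 4.** *There is $r_1\ge6$ such that the following hold for $w\in H^1_0(\Omega)^3$.*

*(i) $\|w\|_{H^2}\lesssim\|\mathcal Lw\|$.*

*(ii) If $\mathcal Lw=f+\operatorname{div}G$ and $r\ge r_1$, then $\|\nabla w\|_{Y_r}\lesssim\|f\|_{L^{3,1}}+\|G\|_{Y_r}$.*

*(iii) $e^{-tA}$ is a bounded strongly continuous semigroup on $L^{3,1}$, and*
$$\|e^{-tA}f\|_{L^{3,1}}+t\|Ae^{-tA}f\|_{L^{3,1}}\lesssim t^{-1/4}\|f\|.$$

Estimates of this kind belong to the theory of Kozlov, Maz'ya and Rossmann [12, 13]. We give a direct proof for the box, following their treatment of the operator pencil.

*Proof.* Up to a factor, $\mathcal L=\Delta+k\nabla\operatorname{div}$, where in this proof $k=(\lambda_v+\mu_v)/\mu_v>0$.

**Step 1: homogeneous solutions.** Let $\mathcal K$ be the wedge $\{x_1,x_2>0\}$ or the positive octant, and let $S=\mathcal K\cap\mathbb S^2$. In polar coordinates $(\varrho,\theta)$ define $\mathcal L(\varrho^\lambda w)=\varrho^{\lambda-2}\mathfrak L(\lambda)w$. We claim that $\mathfrak L(\lambda):H_0^1(S)^3\to H^{-1}(S)^3$ is injective for $-\frac12\le\operatorname{Re}\lambda\le1$.

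Write $w=a\theta+b$ with $b$ tangent to the sphere. Put $e=\operatorname{div}_Sb$ and $c=(\lambda+2)a+e$. Then
$$\mathfrak L(\lambda)w=\Delta_Sw+\lambda(\lambda+1)w+k\big((\lambda-1)c\,\theta+\nabla_Sc\big).$$
Let $m=(1-\lambda)(2+\lambda)$, so that $\operatorname{Re}m\ge0$. Let $J=\int_Se\bar a$, and let $\mathfrak q$ be the Dirichlet integral of the $\mathbb C^3$-valued map $b$. Testing $\mathfrak L(\lambda)w=0$ with $a\theta$ and with $b$ gives
$$\begin{aligned}
\|\nabla_Sa\|^2+(1+k)m\|a\|^2&=-(2+k(1-\lambda))J,\\
\mathfrak q+(m-2)\|b\|^2+k\|e\|^2&=-(2+k(2+\lambda))\bar J.
\end{aligned}\tag{11}$$

The first Dirichlet eigenvalue of $S$ is $12$ for the octant. For the wedge it is $6$, with eigenfunction $\theta_1\theta_2$. No nonzero constant vector is tangent everywhere on $S$, so $\mathfrak q>6\|b\|^2$ if $b\neq0$. Bochner's identity gives $\mathfrak q=\|e\|^2+\|\operatorname{curl}_Sb\|^2\ge\|e\|^2$.

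Suppose $a\ne0$ and $b\ne0$. The first left side in (11) has modulus at least $|6+(1+k)m|\,\|a\|^2$. The second has real part strictly greater than $(\frac23+k)\|e\|^2$. The modulus of their product therefore exceeds
$$\big|4+6k+(\tfrac23+k)(1+k)m\big|\,\|a\|^2\|e\|^2\ \ge\ |4+6k+k^2m|\,|J|^2.$$
The last expression is the modulus of the product of the right sides, a contradiction. So $a=0$ or $b=0$. Then $J=0$, and (11) forces $a=b=0$.

**Step 2: decay at edges and vertices.** On the line $\lambda=-\frac12+iy$,
$$-(\mathfrak L(\lambda)w,w)=\|\nabla_Sw\|^2+(\tfrac14+y^2)\|w\|^2+k\|c\|^2.$$
A bounded change of $\operatorname{Re}\lambda$ alters this form by $O(\|w\|\|\nabla_Sw\|+(1+|y|)\|w\|^2)$. So coercivity persists for large $|y|$. The pencil is Fredholm of index zero. By Step 1 there is $\gamma_0\in(0,1)$ such that it is invertible for $-\frac12\le\operatorname{Re}\lambda\le1+\gamma_0$, with
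$$\|w\|_{H^1(S)}+|\lambda|\|w\|\lesssim\|\mathfrak L(\lambda)w\|.$$

Now let $w\in H^1$ solve $\mathcal Lw=0$ in $\mathcal K\cap B_1$ and vanish on $\partial\mathcal K$. Multiply by a radial cutoff equal to $1$ on $B_{1/2}$, obtaining $\tilde w$. Then $\mathcal L\tilde w$ is supported in an annulus and has $L^2$ norm $\lesssim\|\nabla w\|$, so its Mellin transform is entire. Move the Mellin inversion contour from $\operatorname{Re}\lambda=-\frac12$ to $1+\gamma_0$. Parseval's identity gives
$$\int_{\mathcal K}\varrho^{-3-2\gamma_0}|\nabla\tilde w|^2\lesssim\|\nabla w\|^2.$$

Let $\Sigma$ be the union of the closed edges of $\Omega$, let $d=\operatorname{dist}(\cdot,\Sigma)$, and put
$$[f]_{x,s}=s^{-3/2}\|f\|_{L^2(\Omega\cap B_s(x))}.$$
Take $x\in\Sigma$ and $s\le s_0=\frac14\min(L,R)$. By scaling, a solution of $\mathcal Lw=0$ in $\Omega\cap B_s(x)$ that vanishes on $\partial\Omega$ satisfies
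$$[\nabla w]_{x,\vartheta s}\le C\vartheta^{\gamma_0}[\nabla w]_{x,s}\qquad(0<\vartheta<1).\tag{12}$$
Here, if the nearest vertex is at distance $\ell$ from $x$, one uses the wedge estimate at $x$ for radii below $\ell$, and the octant estimate at that vertex for radii above $4\ell$.

**Step 3: Campanato iteration.** Let $w\in H^1_0$ solve $\mathcal Lw=f+\operatorname{div}G$, with $f\in L^2$, $G\in C^\gamma$ and $0<\gamma<\gamma_1<\gamma_0$. On $\Omega\cap B_s(x)$ subtract the solution with the same right side and zero boundary values. By Hardy's inequality in $\Omega$, the gradient of that solution is controlled in $L^2$ by $df$ and $G-G(x)$. Fix $\vartheta$ small and put $s_j=\vartheta^js_0$. Then (12) gives
$$[\nabla w]_{x,s_{j+1}}\le\vartheta^{\gamma_1}[\nabla w]_{x,s_j}+C[df]_{x,s_j}+Cs_j^\gamma\|G\|_{C^\gamma}\qquad(x\in\Sigma).\tag{13}$$
For a small fixed $c>0$, each ball $B(y,2cd(y))$ meets at most one face. The usual interior and flat-boundary estimates apply on these balls.

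Let $G=0$. Take the $L^2(\Sigma)$ norm of (13) in $x$, and then the $\ell^2$ norm in $j$. By Fubini's theorem,
$$\sum_js_j^{-2}\int_{d<s_j/2}|\nabla w|^2\lesssim\|\nabla w\|^2+\sum_js_j^{-2}\int_{d<s_j}d^2|f|^2\lesssim\|f\|^2.$$
Thus $\|\nabla w/d\|\lesssim\|f\|$. Summing the local $H^2$ estimates over a cover by balls $B(y,cd(y))$ with bounded overlap proves (i).

Let $f=0$. Then (13) gives $[\nabla w]_{x,s}\lesssim s^\gamma\|G\|_{C^\gamma}$. The local Schauder estimates yield
$$d(y)^{-\gamma}|\nabla w(y)|+[\nabla w]_{C^\gamma(\Omega\cap B(y,cd(y)))}\lesssim\|G\|_{C^\gamma}.$$
So $G\mapsto\nabla w$ is bounded on $C^\gamma(\overline\Omega)$ for all $\gamma\in(0,\gamma_0)$. It is also bounded on $L^2$. By complex interpolation it is bounded on $B^s_{r,r}$ for $0<s<(1-2/r)\gamma_0$. By real interpolation it is bounded on $B^s_{r,1}$ in the same range. For large $r$ this range contains $3/r$. Together with (6), this proves (ii).

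**Step 4: the semigroup.** We use Davies' method [14]. Let $\phi$ be Lipschitz with $|\nabla\phi|\le t^{-1/2}$. The form of $e^\phi Ae^{-\phi}+C/t$ is uniformly coercive and sectorial. Hence $e^\phi e^{-tA}e^{-\phi}$ maps $L^2$ to $H_0^1\subset L^6$ with norm $\lesssim t^{-1/2}$.

Tile space by cubes $Q_i$ of side $\sqrt t$, $i\in\mathbb Z^3$, and take $\phi=t^{-1/2}\operatorname{dist}(\cdot,Q_j)$. Hölder's inequality on $Q_j$ gives
$$\|1_{Q_i}e^{-tA}1_{Q_j}\|_{L^6\to L^6}\lesssim e^{-|i-j|}.$$
So $e^{-tA}$ is uniformly bounded on $L^6$, and hence on $L^{3,1}$. The other assertions follow from the $L^2$ theory, the density of $L^6$ in $L^{3,1}$, and $\|f\|_{L^{3,1}}\lesssim\|f\|^{1/2}\|f\|_{L^6}^{1/2}$. ∎

## 5. Endpoint regularity for the plate and the layer

Put $\mathcal X_r=Z_r\times L^{3,1}(\Omega)^3\times B$. Consider, for all $\psi\in\mathcal V$,
$$\frac d{dt}\big[\rho_b(\xi,\psi)+\rho_p(\zeta,\varphi)\big]+a_v(\xi,\psi)+a_e(\eta,\psi)+(\Delta\omega,\Delta\varphi)=(\operatorname{div}G,\psi)+(g,\varphi).\tag{14}$$
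An *energy solution* has $\eta\in L^\infty\mathcal V\cap H^1V_d$ and $\xi,\zeta\in L^\infty L^2$.

**Proposition 5.** *Let $r\ge r_1$ and $T\le T_1$. Assume $(\eta_0,\xi_0,\zeta_0)\in\mathcal X_r$, $G\in L^1Y_r$, $\operatorname{div}G\in L^2L^2$ and $g\in L^1B$. Then (14) has a unique energy solution with these data. It satisfies*
$$\|(\eta,\xi,\zeta)\|_{C([0,T];\mathcal X_r)}\le C(r,T_1)\big(\|(\eta_0,\xi_0,\zeta_0)\|_{\mathcal X_r}+\|G\|_{L^1Y_r}+\|\operatorname{div}G\|_{L^2L^2}+\|g\|_{L^1B}\big).$$

We first omit $a_e$ and the forcing. Give $\mathcal H=H^2_0(\Gamma)\times L^2(\Omega)^3\times L^2(\Gamma)$ the squared norm $\|\Delta\omega\|^2+\rho_b\|\xi\|^2+\rho_p\|\zeta\|^2$. Define $\mathcal A(\omega,\xi,\zeta)=(\zeta,\xi',\zeta')\in\mathcal H$ whenever $\xi\in\mathcal V$, $\xi_3|_\Gamma=\zeta$, and
$$\rho_b(\xi',\psi)+\rho_p(\zeta',\varphi)+a_v(\xi,\psi)+(\Delta\omega,\Delta\varphi)=0\qquad(\psi\in\mathcal V).\tag{15}$$
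The pairs $(\psi,\varphi)$ are dense in $L^2\times L^2$, so $\mathcal A$ is well defined. We have $(\mathcal A\Phi,\Phi)_{\mathcal H}=-a_v(\xi,\xi)$, and $1-\mathcal A$ is onto by Lax–Milgram. Hence $\mathcal A$ generates a contraction semigroup $S(t)$, whose orbits give energy solutions.

With $\mathcal J=\operatorname{diag}(-1,1,1)$, the operator $\mathcal{JA}$ is symmetric. By maximality, $\mathcal A^*=\mathcal{JAJ}$.

For $\lambda=N^2\ge1$ put
$$R_\lambda=\lambda(\lambda-\mathcal A)^{-1},\qquad P_\lambda=R_\lambda(I-R_\lambda).$$
These operators commute with $S(t)$. The next lemma shows that $P_\lambda$ localizes the plate variables at frequency $N$.

**Lemma 6.** *Write $P_\lambda\Phi=(\omega,\xi,\zeta)$ and $\mathcal AP_\lambda\Phi=(\zeta,\xi',\zeta')$. Then*
$$\begin{aligned}|\omega|_s&\lesssim N^{s-2}\|\Phi\|_{\mathcal H}&&(0\le s\le\tfrac94),\\ |\zeta|_s&\lesssim N^s\|\Phi\|_{\mathcal H}&&(-\tfrac12\le s\le2),\\|\zeta'|_{-1/2}&\lesssim N^{3/2}\|\Phi\|_{\mathcal H}.\end{aligned}\tag{16}$$
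*The same holds with $N=1$ for $P_\circ=3R_1^2-2R_1^3$ in place of $P_\lambda$.*

*Proof.* First take any $\Psi=(\omega,\xi,\zeta)\in D(\mathcal A)$, with $\mathcal A\Psi=(\zeta,\xi',\zeta')$. Put $M=\|\mathcal A\Psi\|_{\mathcal H}+N^2\|\Psi\|_{\mathcal H}$. We claim that
$$|\zeta'|_{-1/2}\lesssim N^{-1/2}M,\qquad\|\omega\|_{H^3}\lesssim N^{-1}M.\tag{17}$$
Dissipativity and Korn's inequality give $\|\nabla\xi\|\lesssim M/N$. Testing (15) with $\psi=\varphi(x)\chi(Nz)e_3$ gives
$$|\rho_p(\zeta',\varphi)+(\Delta\omega,\Delta\varphi)|\lesssim M\big(N^{-1/2}\|\varphi\|+N^{-3/2}\|\nabla\varphi\|\big)\qquad(\varphi\in H^2_0).\tag{18}$$

Given $\varphi\in L^2(\Gamma)$, multiply it by a Lipschitz cutoff that vanishes within $2/N$ of $\partial\Gamma$ and equals $1$ beyond $3/N$. Then mollify at scale $1/N$. The result $\varphi_N\in H_0^2$ satisfies $\|\varphi_N\|\le\|\varphi\|$ and
$$\|\varphi-\varphi_N\|+N^{-1}\|\nabla\varphi_N\|+N^{-2}\|\Delta\varphi_N\|\lesssim N^{-s}|\varphi|_s\qquad(0\le s\le1).$$
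This is clear for $s=0$. It follows from Hardy's inequality for $s=1$, and by interpolation in between.

Recall that $\|\zeta'\|\lesssim M$ and $\|\Delta\omega\|\le M/N^2$. Applying (18) to $\varphi_N$ gives
$$|(\zeta',\varphi)|\lesssim M\|\varphi-\varphi_N\|+MN^{-2}\|\Delta\varphi_N\|+MN^{-1/2}\|\varphi\|+MN^{-3/2}\|\nabla\varphi_N\|\lesssim MN^{-1/2}|\varphi|_{1/2}.$$
For $\varphi\in H^2_0$, applying (18) to $\varphi-\varphi_N$ gives
$$|(\Delta\omega,\Delta\varphi)|\lesssim MN^{-2}\|\Delta\varphi_N\|+M\|\varphi-\varphi_N\|+MN^{-3/2}|\varphi|_1\lesssim MN^{-1}|\varphi|_1.$$
On a convex polygon, $\Delta^2:H^3\cap H_0^2\to H^{-1}$ is an isomorphism [15, 16]. This proves (17).

Now return to the notation of the lemma and normalize $\|\Phi\|_{\mathcal H}=1$. For $\Psi=-\lambda^{-1}R_\lambda^2\Phi$ we have $\mathcal A\Psi=P_\lambda\Phi$ and $M\lesssim1$. So $|\zeta|_{-1/2}\lesssim N^{-1/2}$. Also $|\omega|_0\lesssim N^{-2}$, because $\omega$ is the third component of $\Psi$.

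For $\Psi=P_\lambda\Phi$ we have $\mathcal A\Psi=-\lambda(I-R_\lambda)^2\Phi$ and $M\lesssim N^2$. So $|\zeta|_2\lesssim N^2$, $|\zeta'|_{-1/2}\lesssim N^{3/2}$ and $\|\omega\|_{H^3}\lesssim N$. Finally, $|\omega|_2\lesssim1$ and
$$|\omega|_{9/4}\lesssim\|\Delta\omega\|^{3/4}\|\Delta\omega\|_{H^1}^{1/4}\lesssim N^{1/4}.$$
Interpolation gives (16). For $P_\circ$, use (17) and the boundedness of $\mathcal AP_\circ$. ∎

**Lemma 7.** *Let $(\omega,\xi,\zeta)(t)=S(t)\Phi_0$, where $\Phi_0=(\omega_0,0,\zeta_0)$ and $\Delta\omega_0,\zeta_0\in B$. Then $(\Delta\omega,\xi,\zeta)$ is continuous in $B\times L^{3,1}\times B$, with norm $\lesssim\|\Delta\omega_0\|_B+\|\zeta_0\|_B$.*

*Proof.* **The plate.** Put $c(\lambda)=\|P_\lambda\Phi_0\|_{\mathcal H}$. Since $P_\lambda^*=\mathcal JP_\lambda\mathcal J$, duality and (16) give
$$c(\lambda)\lesssim\sum_j\min\big(2^j/N,\,N/2^j\big)^{1/4}\big(\|\Pi_j\Delta\omega_0\|+\|\Pi_j\zeta_0\|\big).$$
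Hence
$$\int_1^\infty c(\lambda)\frac{d\lambda}\lambda\lesssim\|\Delta\omega_0\|_B+\|\zeta_0\|_B.\tag{19}$$
We have $\lambda\partial_\lambda R_\lambda=P_\lambda$, so $\lambda\partial_\lambda(3R_\lambda^2-2R_\lambda^3)=6P_\lambda^2$. Also $R_\lambda\to I$ strongly. Therefore
$$S(t)\Phi_0=P_\circ S(t)\Phi_0+6\int_1^\infty P_\lambda S(t)P_\lambda\Phi_0\,\frac{d\lambda}\lambda.\tag{20}$$
Let $\omega_\lambda,\zeta_\lambda$ be the plate components of the integrand. By (7) and (16), $\Delta\omega_\lambda$ and $\zeta_\lambda$ are continuous in $B$, with norm $\lesssim c(\lambda)$. The $P_\circ$ term is treated in the same way, here and below. With (19), this proves the claim for the plate.

**The layer.** The function $w=\int_0^t\xi-E(\omega-\omega_0)$ takes values in $H^1_0$. Integrating the bulk equation in time gives
$$w'+Aw=f-\rho_b^{-1}\mathcal LE\omega_0,\qquad w(0)=0,\qquad f=-E\zeta+\rho_b^{-1}\mathcal LE\omega.$$
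Since $\xi=w'+E\zeta$, it suffices by (10) to estimate $w'$. The constant source contributes $-\rho_b^{-1}e^{-tA}\mathcal LE\omega_0$, which is controlled by (10) and Lemma 4(iii).

Decompose $f$ according to (20). By (9), (10) and (16), its pieces satisfy
$$N^{1/2}\|f_\lambda(t)\|+\|f_\lambda(t)\|_{L^{3,1}}+N^{-3/2}\|f_\lambda'(t)\|\lesssim c(\lambda).$$
Let $w_\lambda(t)=\int_0^te^{-sA}f_\lambda(t-s)\,ds$. For any $\tau\in(0,t]$, integration by parts gives
$$w_\lambda'(t)=e^{-\tau A}f_\lambda(t-\tau)+\int_0^\tau e^{-sA}f'_\lambda(t-s)\,ds-\int_\tau^tAe^{-sA}f_\lambda(t-s)\,ds.$$
The choice $\tau=t$ shows that $w'_\lambda$ is continuous in $L^{3,1}$. The choice $\tau=\min(t,N^{-2})$ and Lemma 4(iii) give
$$\|w'_\lambda(t)\|_{L^{3,1}}\lesssim c(\lambda)\Big(1+N^{3/2}\int_0^{N^{-2}}s^{-1/4}ds+N^{-1/2}\int_{N^{-2}}^\infty s^{-5/4}ds\Big)\lesssim c(\lambda).$$
Integrate in $\lambda$ and use (19). ∎

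*Proof of Proposition 5.* For uniqueness, integrate the equation for a difference of two solutions once in time. The difference of the displacements is then an admissible test function, and the resulting energy identity shows that it vanishes.

For existence, first omit $a_e$. Let
$$\xi^1(t)=e^{-tA}\xi_0+\rho_b^{-1}\int_0^te^{-(t-s)A}\operatorname{div}G(s)\,ds.$$
Lemma 4(i) implies $\|e^{-tA}\|_{L^2\to H^{7/4}}\lesssim t^{-7/8}$. With Lemma 4(iii), this gives
$$\|\xi^1\|_{CL^{3,1}}+\|\xi^1\|_{L^1H^{7/4}}\lesssim\|\xi_0\|_{L^{3,1}}+\|\operatorname{div}G\|_{L^2L^2}.$$
So $g^1=\sigma_v(\xi^1)_{33}|_\Gamma$ lies in $L^1H^{1/4}\subset L^1B$. By Green's formula, the solution is
$$(\omega,\xi-\xi^1,\zeta)(t)=S(t)(\omega_0,0,\zeta_0)+\rho_p^{-1}\int_0^tS(t-s)\big(0,0,g+g^1\big)(s)\,ds,$$
with $\eta=\eta_0+\int_0^t\xi$. Lemma 7 gives the required continuity and bound for $(\Delta\omega,\xi,\zeta)$.

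Next, $w=\eta-\eta_0-E(\omega-\omega_0)$ belongs to $H^1_0$ and satisfies
$$\mathcal Lw(t)=\rho_b(\xi(t)-\xi_0)-\mathcal LE(\omega(t)-\omega_0)-\operatorname{div}\int_0^tG.$$
Lemma 4(i),(ii) and (10) give the continuity and bound for $\eta$ in $Z_r$.

To restore $a_e$, note that for $\tilde\eta\in Z_r$,
$$-a_e(\tilde\eta,\psi)=(\operatorname{div}\sigma_e(\tilde\eta),\psi)+(\sigma_e(\tilde\eta)_{33}|_\Gamma,\varphi).$$
For $\tilde\eta\in C([0,T];Z_r)$ this is an admissible forcing, with norm on $(0,t)$ at most $C(\int_0^t\|\tilde\eta\|_{Z_r}^2)^{1/2}$. Picard iteration therefore converges in $C([0,T];Z_r)$, and Gronwall's lemma gives the estimate. ∎

## 6. The nonlinear estimate

We treat exact and approximate solutions together. Fix $h\ge0$, $\varepsilon\in[0,1]$ and a closed subspace $W_\flat\subset W$. An *approximate solution* satisfies (1) and (2) with the following changes.

- The fields $u$ and $v$ take values in $W_\flat$, and $\varepsilon\int_Qu\cdot v$ is added to $\langle X,\Theta\rangle$.
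- The background is delayed by $h$:
$$\bar\eta(t)=\eta((t-h)_+),\qquad\bar u(t)=(1_{\Omega_{\bar\omega}}u)(t-h),\qquad\bar U(t)=U(t-h),$$
with $\bar u=\bar U=0$ for $t<h$.

Weak solutions are the case $h=\varepsilon=0$, $W_\flat=W$. In this section we assume
$$T\le T_1,\qquad\mathcal E(0)\le\mathcal E_*,\qquad K(\bar\eta(t)),\,K(\bar\eta^\delta(t))\le K_*\ \text{ on }[0,T].\tag{21}$$
Constants may depend on $T_1,\mathcal E_*,K_*$, but not on $\delta,h,\varepsilon,W_\flat$.

Lemma 3 and (2) give
$$\int_0^t\Big(\|u\|_{H^1(\Omega_{\bar\omega})}^2+\|U\|_{H^{1/2}}^2+\|\bar U\|_{H^{1/2}}^2+\|\xi\|_{H^1}^2+\|p\|_{H^1}^2\Big)\lesssim\mathcal D(t)\le\mathcal E_*.\tag{22}$$
By interpolation, $\bar u$ is bounded in $L^4L^3$. Since $\|U\|^2\le2\|u\|\|\partial_zu\|$, the trace $\bar U$ is bounded in $L^4L^2$. Use these bounds and $H^{1/2}(\Gamma)\subset L^4(\Gamma)$ in (1). For each fixed admissible $\Theta$ we obtain
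$$\Big\|\frac d{dt}\langle X,\Theta\rangle_{\bar\omega}\Big\|_{L^{4/3}(0,T)}\le C_\Theta.\tag{23}$$

**Lemma 8.** *There is $\gamma=\gamma(K_*)\in(0,\frac14]$ such that $\int_0^t\|p\|_{C^\gamma(\overline\Omega)}\lesssim t^{1/8}$.*

*Proof.* The pressure solves
$$c_0\frac d{dt}(p,q)+\kappa(\mathsf C(\bar F)\nabla p,\nabla q)=(f,q)+\int_\Gamma jq,$$
where $f=-\alpha\operatorname{cof}\bar F:\nabla\xi$ and $j=U\cdot\bar n-\zeta$. By (22), $f$ is bounded in $L^2L^2(\Omega)$ and $j$ is bounded in $L^2L^4(\Gamma)$. The matrix $\mathsf C(\bar F)$ is symmetric, bounded and uniformly elliptic, with constants depending only on $K_*$.

First replace the boundary source by the bulk source $j_\ell=\ell^{-1}1_{\{z<\ell\}}j$. Reflect the solution evenly across $\Gamma$ and oddly across the other faces, conjugating the matrix by each reflection. This gives a periodic equation on $\mathbb R^3$ with the same ellipticity constants.

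For bounded measurable coefficients, the propagator $\mathcal P(t,s)$ has Gaussian upper bounds [17]. For some $\gamma>0$ it maps $L^\infty$ to $C^\gamma$ with norm $\lesssim(t-s)^{-\gamma/2}$ [18]. We may take $\gamma\le\frac14$. The Gaussian bound gives
$$\|\mathcal P(t,s)f\|_\infty\lesssim(t-s)^{-3/4}\|f\|,\qquad\|\mathcal P(t,s)j_\ell\|_\infty\lesssim(t-s)^{-1/2-1/4}\|j\|_{L^4(\Gamma)},$$
uniformly in $\ell$. Split each time interval at its midpoint and use Duhamel's formula. The corresponding solution $p_\ell$ satisfies
$$\|p_\ell(t)\|_{C^\gamma}\lesssim t^{-7/8}\|p_0\|+\int_0^t(t-s)^{-7/8}\big(\|f(s)\|+\|j(s)\|_{L^4}\big)\,ds.$$
Integrating in $t$ gives the bound for $p_\ell$. As $\ell\to0$ the sources converge in $L^2V_p^*$, so $p_\ell\to p$ in $CL^2$. Fatou's lemma completes the proof. ∎

Call $r$ *admissible for $K_*$* if $r\ge r_1$ and $3/r<\gamma(K_*)$. Let $(\eta^{\rm lin},\xi^{\rm lin},\zeta^{\rm lin})$ be the solution of (14) with the given structural data and $G=g=0$.

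**Proposition 9.** *Assume (21), let $r$ be admissible, and suppose $(\eta_0,\xi_0,\zeta_0)\in\mathcal X_r$ and $\bar\eta\in L^\infty(0,T;Z_r)$. Then $(\eta,\xi,\zeta)\in C([0,T];\mathcal X_r)$, and*
$$\sup_{s\le t}\big\|(\eta,\xi,\zeta)(s)-(\eta^{\rm lin},\xi^{\rm lin},\zeta^{\rm lin})(s)\big\|_{\mathcal X_r}\le C\big(\mathcal D(t)^{1/2}+t^{1/8}\big).\tag{24}$$
*The constant depends only on $T_1,\mathcal E_*,K_*,r$ and the $\mathcal X_r$ norm of the data.*

*Proof.* Take $v=q=0$ in (1) and use (4). This gives (14) with
$$G=-\alpha p\operatorname{cof}\bar F,\qquad g=(1-\alpha)p|_\Gamma-\tfrac12\bar U\cdot U+e_3\cdot\mathsf M(\nabla\bar\omega)(U-\zeta e_3).$$
Here $\operatorname{div}G=-\alpha\operatorname{cof}\bar F\,\nabla p$. The matrix $\mathsf M(\nabla\bar\omega)$ is bounded in $L^\infty H^1(\Gamma)$ by (2) and (21). So (8) and (22) give
$$\|\operatorname{div}G\|_{L^2(0,t;L^2)}+\|g\|_{L^1(0,t;B)}\lesssim\mathcal D(t)+\mathcal D(t)^{1/2}\lesssim\mathcal D(t)^{1/2}.$$
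By (5), (21) and Lemma 2,
$$\|G\|_{Y_r}\lesssim\|p\|_{C^\gamma}\big(1+\|\bar\eta\|_{Z_r}\big).$$
By Lemma 8, Proposition 5 applies. Its uniqueness assertion shows that our solution is continuous in $\mathcal X_r$.

Let $y(t)$ be the left side of (24). Since $\bar\eta$ is a delay of $\eta$, we have $\|\bar\eta(s)\|_{Z_r}\le C+y(s)$. Hence
$$y(t)\le C\mathcal D(t)^{1/2}+C\int_0^t\|p(s)\|_{C^\gamma}(1+y(s))\,ds.$$
Gronwall's lemma and Lemma 8 give (24). ∎

## 7. Compactness and proof of the theorem

**Lemma 10.** *Consider approximate solutions on a common interval $[0,T]$ that satisfy (21) and are bounded in $C([0,T];Z_r)$, with $r$ admissible. Assume:*

- *$h_n,\varepsilon_n\to0$, and either $\delta_n\equiv\delta$ or $\delta_n\to\delta=0$;*
- *the spaces $W_n$ are nondecreasing and their union is dense in $W$;*
- *$u_{0,n}\to u_0$ in $L^2(\Omega_{\omega_0})$, $\varepsilon_n\|u_{0,n}\|^2_{L^2(Q)}\to0$, and the other data are those of Theorem 1.*

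*Then a subsequence converges, in the sense of Theorem 1(b), to a weak solution with parameter $\delta$. The limit obeys the same bounds, and $(\eta,\xi,\zeta)\in C([0,T];\mathcal X_r)$.*

*Proof.* We pass to subsequences without comment.

**Geometry.** By (2) and the Arzelà–Ascoli theorem, $\eta_n\to\eta$ in $CH^1(\Omega)$ and $\omega_n\to\omega$ in $CH^1(\Gamma)$. The gradients are bounded, so both converge in $CW^{1,b}$ for every $b<\infty$, and in particular uniformly. The delayed functions have the same limits.

The bound $\|\eta^\delta\|_{H^1}\lesssim\|\eta\|_{H^1}+\|\omega\|_{H^1}$ and Lemma 2 show that $\bar F_n\to I+\nabla\eta^\delta$ in measure. So $\operatorname{cof}\bar F_n$, $\mathsf C(\bar F_n)$, $\bar n_n$ and $\mathsf M(\nabla\bar\omega_n)$ converge boundedly almost everywhere. The bounds on $K$ and in $Z_r$ pass to the limit by lower semicontinuity.

**Fluid velocity.** We prove convergence of the norms, as in [19]. Let $\chi_n$ and $\chi_\infty$ be the indicators of $\Omega_{\bar\omega_n(t)}$ and $\Omega_{\omega(t)}$. Let $\tilde u_n$ be the extension of $u_n|_{\Omega_{\bar\omega_n}}$ from Lemma 3. Then $\tilde u_n\rightharpoonup u$ in $L^2W$, and $\chi_nu_n\rightharpoonup\chi_\infty u$.

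The sequence $\chi_nu_n$ is bounded in $L^\infty L^2(Q)$, and the natural map $L^2(Q)\to W^*$ is compact. Also $\varepsilon_n\|u_n\|_{L^2(Q)}\lesssim\varepsilon_n^{1/2}$. By (23) and Arzelà–Ascoli, $\chi_nu_n\to\chi_\infty u$ in $L^\infty(0,T;W^*)$. Hence
$$\int_0^T\!\!\int_Q\chi_n|u_n|^2=\int_0^T(\chi_nu_n,\tilde u_n)\longrightarrow\int_0^T\!\!\int_Q\chi_\infty|u|^2.$$
So $\chi_nu_n$ and its translate $\bar u_n$ converge to $\chi_\infty u$ in $L^2L^2$. By (22) they also converge in $L^2L^4$.

**Traces.** For $v\in W$ and graphs $\omega,\omega'$ in $Q$,
$$\|v(\cdot,\omega)\|^2\le2\|v\|_{L^2(\Omega_\omega)}\|\partial_zv\|,\qquad\|v(\cdot,\omega)-v(\cdot,\omega')\|\le\|\omega-\omega'\|_\infty^{1/2}\|\partial_zv\|.$$
Apply the first inequality to $\tilde u_n-u$ on the graph of $\bar\omega_n$, and the second to $u$. This gives $U_n\to U$ in $L^2L^2(\Gamma)$. By (22), $U_n$ and $\bar U_n$ converge to $U$ in $L^2L^b$ for every $b<4$. Likewise, the traces of a fixed test field converge in $L^\infty L^b$ for $b<4$.

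**Passage to the limit.** We have $\chi_n\nabla u_n\rightharpoonup\chi_\infty\nabla u$ in $L^2L^2$. The sequences $\xi_n,p_n$ converge weakly in $L^2H^1$, and $\zeta_n,\partial_t\bar\omega_n\rightharpoonup\zeta$ in $L^2L^4(\Gamma)$.

In each term of (1), at most one factor converges only weakly. The other factors converge strongly in spaces sufficient for Hölder's inequality; for the cubic boundary terms take $b=7/2$. So (1) holds in the limit when $v$ takes values in some $W_m$, and then for all test functions by density.

Multiply (2) by a nonnegative function of time and integrate. Weak lower semicontinuity then gives (2) for the limit. Continuity in $\mathcal X_r$ follows from Proposition 9. ∎

*Proof of Theorem 1.* Fix $K_*\ge K(\eta_0)+1$ and any $r\ge r_0$ admissible for $K_*$. By Lemma 2 there are $\epsilon_0,\delta_0>0$ such that, for $\eta\in Z_r$ and $\delta\le\delta_0$,
$$\|\eta-\eta_0\|_{C^1}\le\epsilon_0\implies K(\eta),\,K(\eta^\delta)\le K_*.\tag{25}$$

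**Step 1: approximation.** Choose increasing finite-dimensional spaces $W_n\subset W$ with dense union. Choose $u_{0,n}\in W_n$ converging to $u_0$ in $L^2(\Omega_{\omega_0})$. Put $h_n=1/n$, and choose $\varepsilon_n\in(0,1/n]$ with $\varepsilon_n\|u_{0,n}\|_{L^2(Q)}^2\to0$. The initial energies converge to the energy $\mathcal E_0$ of the data.

Fix $n$ and $\delta\le\delta_0$. Suppose an approximate solution has been constructed on $[0,ih_n]$, continuous in $Z_r$, with $\|\eta-\eta_0\|_{C^1}<\epsilon_0$. Its background is then known up to time $(i+1)h_n$, so (1) is linear on the next interval. There $\bar u\in L^\infty L^6$, $\bar U\in L^\infty L^4$ and $\partial_t\bar\omega\in L^\infty L^2$.

Solve this linear problem by Galerkin approximation in $\mathcal V\times V_p$. The mass matrix is positive definite because $\varepsilon_n>0$. It is Lipschitz in time because
$$\frac d{dt}\int_{\Omega_{\bar\omega}}|v|^2=\int_\Gamma\partial_t\bar\omega\,|V|^2\qquad(v\in W).$$
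Test the Galerkin equations with $X$. The $\mathfrak s$ terms cancel, and the last identity gives (2) with equality. A weak limit solves the linear problem and satisfies (2). By (25) and Proposition 9, the extended solution is continuous in $\mathcal X_r$.

Continue up to the first time $T_{n,\delta}$ at which $\|\eta-\eta_0\|_{C^1}=\epsilon_0$. Set $T_{n,\delta}=1$ if this does not occur before time $1$.

**Step 2: a uniform existence time.** We claim that there is $T>0$ such that $T_{n,\delta}\ge T$ for all large $n$ and all $\delta\le\delta_0$. Otherwise there are $n_j\to\infty$ and $\delta_j\le\delta_0$ with $t_j=T_{n_j,\delta_j}\to0$. Index the corresponding solutions by $j$.

By (2), $\eta_j(t_j)\rightharpoonup\eta_0$ in $\mathcal V$, and $\bar\omega_j(t_j)\to\omega_0$ in $L^2$. For fixed $\Theta$ with $v\in\bigcup W_m$, (23) gives
$$\langle X_j(t_j),\Theta\rangle_{\bar\omega_j(t_j)}\to\langle X_0,\Theta\rangle_{\omega_0}.$$
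Also $\langle\Theta,\Theta\rangle_{\bar\omega_j(t_j)}\to\langle\Theta,\Theta\rangle_{\omega_0}$. These $\Theta$ are dense in $H(\omega_0)\times L^2\times L^2\times L^2$. So (3) and weak lower semicontinuity give $\liminf\mathcal E_j(t_j)\ge\mathcal E_0$. The energy inequality now forces
$$\mathcal D_j(t_j)\to0.$$
By (24) and the continuity of $\eta^{\rm lin}$,
$$\|\eta_j(t_j)-\eta_0\|_{Z_r}\le\|\eta^{\rm lin}(t_j)-\eta_0\|_{Z_r}+C\big(\mathcal D_j(t_j)^{1/2}+t_j^{1/8}\big)\to0.$$
This contradicts $\|\eta_j(t_j)-\eta_0\|_{C^1}=\epsilon_0$.

**Step 3: parts (a) and (b).** On $[0,T]$, (24) bounds the approximations in $Z_r$, uniformly in $n$ and $\delta$. Lemma 10 with $\delta$ fixed proves (a). Applying Lemma 10 again to the resulting solutions, with $h_n=\varepsilon_n=0$, $W_n=W$ and $\delta_n\to0$, proves (b).

**Step 4: part (c).** Let $\delta=0$ and $K_m=K(\eta_0)+m$. Choose a nondecreasing sequence $r^{(m)}\ge r_0$, with $r^{(m)}$ admissible for $K_m+1$. Put $\tau_0=0$.

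Suppose a solution has been constructed on $[0,\tau_{m-1}]$, continuous in $\mathcal X_{r^{(m)}}$, with $K(\eta)<K_m$. By Steps 1–3 it extends beyond $\tau_{m-1}$ with both properties. By Zorn's lemma it has a maximal such extension to a half-open interval $[0,\tau_m)$. If $\tau_m=\infty$, we are done.

Otherwise (2) and (24) bound the solution uniformly on $[0,\tau_m)$. It is therefore a weak solution on $[0,\tau_m]$. By Proposition 9 it is continuous in $\mathcal X_{r^{(m)}}$ up to $\tau_m$, so its state at $\tau_m$ is an admissible initial datum. If $K(\eta(\tau_m))<K_m$, Steps 1–3 would extend it further. Hence $K(\eta(\tau_m))=K_m$, and we continue with $m+1$.

If this process never stops, $T^*=\lim\tau_m$ has the property stated in (c). ∎
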